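\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rw}{r_\omega}

\title[Interpolation of weighted Sobolev spaces by finite sums]{Interpolation of weighted Sobolev spaces\\ by finite exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cwikel and Einav on complex interpolation between $W^{1,p}(U,\omega_0)$ and $W^{1,p}(U,\omega_1)$. We cut a function into pieces on which $\omega_0/\omega_1$ is almost constant, and multiply each piece by a scalar exponential. Analyticity is then automatic, and the norm estimate is the triangle inequality. The argument does not need compact supports. It therefore also yields the Stein--Weiss formula for these spaces on every open set $U$ whenever $\log(\omega_0/\omega_1)$ is Lipschitz, with no density hypotheses.
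\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Goals and background}
Let $\omega_0$ and $\omega_1$ be weights on an open set $U\subset\R^d$, and write
\[
\omega_\theta=\omega_0^{1-\theta}\omega_1^\theta,\qquad \rw=\omega_0/\omega_1 .
\]
This note concerns the following question, whose terms are defined in \S\ref{subsec:setting} and \S\ref{sec:pre}.

\begin{ques}\label{ques:main}
How does the complex interpolation space between $W^{1,p}(U,\omega_0)$ and $W^{1,p}(U,\omega_1)$ compare with $W^{1,p}(U,\omega_\theta)$?
\end{ques}

We first describe the earlier work that is closest to ours.

\textbf{The theorems of Stein--Weiss and L\"ofstr\"om:} For weighted $L^p$ spaces the two spaces in the corresponding question are equal \cite{SW}. L\"ofstr\"om \cite{Lofstrom} used Fourier multipliers to prove equality for Sobolev spaces on $\R^d$, for $1<p<\infty$ and polynomially regular weights.

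\textbf{The theorem of Cwikel and Einav:} The main result of \cite{CE}, Theorem 1.16, treats every open set and asks for smoothness only of the quotient $\rw$. It says that the interpolation space lies in $W^{1,p}(U,\omega_\theta)$ and contains an explicit space $\W^p_0$. The first assertion follows at once from the Stein--Weiss theorem. The second is proved by means of the function
\begin{equation}\label{eq:old}
z\longmapsto e^{\beta(z-\theta)^2}\,\rw^{(z-\theta)/p}\,\phi .
\end{equation}
One has to show that \eqref{eq:old} is analytic and continuous with values in the Sobolev spaces. This is done in \cite[Lemma 4.11]{CE}, for compactly supported Lipschitz $\phi$, by estimating a power series. One also has to balance the Gaussian against the gradient of $\rw^{(z-\theta)/p}$, which grows with $\operatorname{Im}z$ \cite[Proposition 4.13]{CE}. We know of no other proof of the general theorem. A later result for power weights on a half-space \cite[Section 3]{LLRV} likewise rests on an analytic family and on the density of test functions.

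Our goal is a proof in which neither of these two tasks arises. We use tent functions of $\log_2\rw$ to write $\phi=\sum_k\phi_k$, where $\phi_k$ lives on the set on which $\rw$ is within a factor $2$ of $2^k$. In place of \eqref{eq:old} we take finite sums
\begin{equation}\label{eq:new}
z\longmapsto\sum_k 2^{k(z-\theta)/p}\,\phi_k .
\end{equation}
The coefficients are scalars. So \eqref{eq:new} is entire and bounded on vertical strips whatever norm is used, and differentiation in $x$ produces no factor which grows with $z$.

\begin{remark}
The devices behind \eqref{eq:new} are classical. Decompositions according to the size of the quotient of two weights are familiar in the interpolation of weighted $L^p$ spaces; see Gilbert \cite{Gilbert}. Triebel \cite[Chapter 3]{Triebel} studies weighted Sobolev spaces through partitions of unity adapted to the dyadic level sets of a weight. Sums like \eqref{eq:new} belong to the periodic form of the complex method, due to Peetre \cite{Peetre} and Cwikel \cite{Cwikel}. We need no results from these works. Our contribution is to observe that these devices give the theorem of \cite{CE} directly.
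\end{remark}

\subsection{The setting}\label{subsec:setting}
Throughout, $U$ is a non-empty open subset of $\R^d$, $p\in[1,\infty)$ and $\theta\in(0,1)$. A \textit{weight} is a measurable function $\omega:U\to(0,\infty)$. As in \cite{CE}, it satisfies the \textit{compact boundedness condition} if $\omega$ and $1/\omega$ are bounded on each compact subset of $U$. A function is \textit{locally Lipschitz} if it is Lipschitz on each such subset. We write $Lip_c$ for the Lipschitz functions whose support is a compact subset of $U$.

For $a\in\C^m$ we let $\abs{a}$ be the $\ell^p$ norm of $a$. For scalar or vector valued $g$ we put $\norm{g}_{L^p(\omega)}^p=\int_U\abs{g}^p\omega\,dx$. If $\phi:U\to\C$ has a weak gradient, we write $D\phi=(\phi,\nabla\phi)$.

\begin{definition}
Let $\omega$ satisfy the compact boundedness condition. The space $W^{1,p}(U,\omega)$ consists of the weakly differentiable $\phi$ for which the norm $\norm{D\phi}_{L^p(\omega)}$ is finite. The closure of $Lip_c$ in it is $W^{1,p}_0(U,\omega)$. We abbreviate
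\[
X_s=W^{1,p}(U,\omega_s),\qquad Y_s=W^{1,p}_0(U,\omega_s),\qquad s\in\{0,\theta,1\}.
\]
\end{definition}

\begin{definition}
If $\rw$ is locally Lipschitz, $\W^p=\W^p(U,\theta,\rw)$ is the space of those $\phi\in X_\theta$ for which
\begin{equation}\label{eq:Wnorm}
\norm{\phi}_{\W^p}=\Big(\norm{D\phi}_{L^p(\omega_\theta)}^p+\norm{\phi\,\nabla\log\rw}_{L^p(\omega_\theta)}^p\Big)^{1/p}
\end{equation}
is finite. The closure of $Lip_c$ in it is $\W^p_0$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Suppose that $\omega_0$ and $\omega_1$ satisfy the compact boundedness condition on $U$ and that $\rw$ is locally Lipschitz. Then, for all $p\in[1,\infty)$ and $\theta\in(0,1)$,
\begin{gather}
\W^p\subset[X_0,X_1]_\theta\subset X_\theta,\label{eq:full}\\
\W^p_0\subset[Y_0,Y_1]_\theta,\label{eq:zero}
\end{gather}
and every $\phi\in\W^p$ satisfies
\begin{equation}\label{eq:norms}
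\norm{\phi}_{X_\theta}\le\norm{\phi}_{[X_0,X_1]_\theta}\le6\norm{\phi}_{\W^p}.
\end{equation}
\end{theorem}

Theorem 1.16 of \cite{CE} consists of the second inclusion in \eqref{eq:full}, the inclusion \eqref{eq:zero}, and \eqref{eq:norms} for $\phi\in\W^p_0$ with some constant $C_p$ in place of $6$. The first inclusion in \eqref{eq:full} is obtained in \cite[Theorem 1.21]{CE} under the extra assumption that $Lip_c$ is dense in $X_0$, $X_1$ and $\W^p$.

\begin{remark}\label{rem:convention}
In \eqref{eq:Wnorm} we measure $\nabla\phi$ and $\nabla\log\rw$ in the same norm, as the computation in \cite[Proposition 4.13]{CE} implicitly does. If $\nabla\log\rw$ is measured in the Euclidean norm instead, the spaces do not change, and \eqref{eq:norms} holds with the constant $6\max\{1,d^{1/p-1/2}\}$. We show in \S\ref{subsec:dimension} that under that reading the dependence on $d$ for $p<2$ cannot be avoided.
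\end{remark}

As a consequence, the approximation hypotheses in \cite[Theorem 1.22]{CE} can all be dropped.

\begin{theorem}\label{thm:SW}
In the setting of Theorem \ref{thm:main}, suppose that $\nabla\log\rw$ is essentially bounded, as it is when $\log\rw$ is Lipschitz. Then, with equivalent norms,
\[
[X_0,X_1]_\theta=X_\theta\qquad\text{and}\qquad[Y_0,Y_1]_\theta=Y_\theta .
\]
\end{theorem}

\subsection{Plan of the paper}
In \S\ref{sec:pre} we state the textbook facts that we use. The simpler inclusion is treated in \S\ref{sec:simple}. The new argument is in \S\ref{sec:difficult}, and \S\ref{sec:proofs} assembles the two theorems. The remarks on constants in \S\ref{sec:final} are not needed for the proofs.

\section{Preliminaries: The complex method and weak gradients}\label{sec:pre}

Let $(A_0,A_1)$ be a Banach couple, that is, two complex Banach spaces continuously embedded in one Hausdorff topological vector space. Let $\St=\{z\in\C:0\le\operatorname{Re}z\le1\}$.

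\begin{definition}
The space $\F(A_0,A_1)$ consists of the bounded continuous functions $f:\St\to A_0+A_1$, analytic in the interior of $\St$, for which $t\mapsto f(j+it)$ is bounded and continuous into $A_j$ for $j=0,1$. The space $[A_0,A_1]_\theta$ consists of their values at $\theta$, with the norm
\[
\norm{a}_{[A_0,A_1]_\theta}=\inf_{f(\theta)=a}\ \max_{j=0,1}\ \sup_{t\in\R}\norm{f(j+it)}_{A_j}.
\]
\end{definition}

This is the form of Calder\'on's definition \cite{Calderon} adopted in \cite{CE}. Requiring $f$ to vanish at infinity, as in \cite{BL}, gives the same space and norm. We use the following facts.

\begin{enumerate}[(a)]
\item\label{fact:interp} The space $[A_0,A_1]_\theta$ is complete and embeds continuously in $A_0+A_1$. A linear map $A_0+A_1\to B_0+B_1$ which has norm at most $M$ from $A_j$ to $B_j$ for $j=0,1$ has norm at most $M$ from $[A_0,A_1]_\theta$ to $[B_0,B_1]_\theta$ \cite[Theorem 4.1.2]{BL}.
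\item\label{fact:SW} (Stein--Weiss) $[L^p(\omega_0),L^p(\omega_1)]_\theta=L^p(\omega_\theta)$ with equal norms \cite[Theorem 5.5.3]{BL}. This covers $\C^m$-valued functions, which are scalar functions on $U\times\{1,\dots,m\}$.
\item\label{fact:calculus} A real locally Lipschitz function $h$ has a locally bounded weak gradient, and $\nabla(h\phi)=h\nabla\phi+\phi\nabla h$ for every weakly differentiable $\phi$. If $\tau:\R\to\R$ is continuous and piecewise linear with finitely many corners, then $\nabla(\tau\circ h)=\tau'(h)\nabla h$, where $\tau'$ is taken to be $0$ at the corners \cite[\S7.3 and Theorem 7.8]{GT}.
\end{enumerate}

Under the compact boundedness condition $L^p(\omega)$ embeds continuously in $L^1_{loc}(U)$. Weak gradients pass to limits in $L^1_{loc}(U)$, so the spaces $X_s$ and $Y_s$ are complete. Hence $(X_0,X_1)$ and $(Y_0,Y_1)$ are Banach couples inside $L^1_{loc}(U)$. Since the weights and $\nabla\log\rw$ are locally bounded, $Lip_c$ does lie in $X_s$ and in $\W^p$.

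From now on the hypotheses of Theorem \ref{thm:main} are in force, and pointwise statements are meant almost everywhere.

\section{The simpler inclusion}\label{sec:simple}

Here we keep the argument of Cwikel and Einav.

\begin{prop}\label{prop:simple}
Every $\phi\in[X_0,X_1]_\theta$ lies in $X_\theta$, and $\norm{\phi}_{X_\theta}\le\norm{\phi}_{[X_0,X_1]_\theta}$.
\end{prop}

\begin{proof}
The map $D$ is linear on $X_0+X_1$ and takes $X_j$ isometrically into $L^p(\omega_j)$. By \eqref{fact:interp} and \eqref{fact:SW} it takes $[X_0,X_1]_\theta$ into $L^p(\omega_\theta)$ with norm at most $1$.
\end{proof}

\section{The difficult inclusion}\label{sec:difficult}

Put $h=\log_2\rw$, which is locally Lipschitz, and for $k\in\Z$ let
\[
\chi_k=\max\{0,\,1-\abs{h-k}\},\qquad U_k=\{x\in U:\abs{h(x)-k}<1\}.
\]
By \eqref{fact:calculus}, $\abs{\nabla\chi_k}\le\abs{\nabla h}$, and both $\chi_k$ and $\nabla\chi_k$ vanish outside $U_k$. Each point lies in at most two of the sets $U_k$, and
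\begin{equation}\label{eq:partition}
\sum_k\chi_k=1,\qquad\sum_k\abs{\nabla\chi_k}\le2\abs{\nabla h}\le3\abs{\nabla\log\rw}.
\end{equation}
Moreover, $\omega_j=2^{(\theta-j)h}\omega_\theta$ for $j=0,1$, so
\begin{equation}\label{eq:weights}
2^{k(j-\theta)}\omega_j=2^{(j-\theta)(k-h)}\omega_\theta\le2\omega_\theta\qquad\text{on }U_k .
\end{equation}

\begin{prop}\label{prop:difficult}
Let either $\phi\in\W^p$ and $(A_0,A_1)=(X_0,X_1)$, or $\phi\in\W^p_0$ and $(A_0,A_1)=(Y_0,Y_1)$. Then $\sum_k\chi_k\phi$ converges to $\phi$ in $[A_0,A_1]_\theta$, and
\[
\norm{\phi}_{[A_0,A_1]_\theta}\le6\norm{\phi}_{\W^p}.
\]
\end{prop}

\begin{proof}
Let $\phi_k=\chi_k\phi$ and $G=\sum_k\abs{D\phi_k}$. By the product rule and \eqref{eq:partition}, $D\phi_k$ vanishes outside $U_k$ and $G\le\abs{D\phi}+3\abs{\phi\nabla\log\rw}$. Since $a+b\le2^{1-1/p}(a^p+b^p)^{1/p}$ for $a,b\ge0$, this gives
\begin{equation}\label{eq:G}
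2^{1/p}\norm{G}_{L^p(\omega_\theta)}\le6\norm{\phi}_{\W^p}.
\end{equation}
By \eqref{eq:weights} and \eqref{eq:G}, multiplication by $\chi_k$ is bounded from $\W^p$ to $X_j$. It preserves $Lip_c$, because a locally Lipschitz function with compact support is Lipschitz, and so it maps $\W^p_0$ into $Y_j$. Thus $\phi_k\in A_0\cap A_1$ in both cases.

For a finite set $F\subset\Z$ let
\begin{equation}\label{eq:f}
f(z)=\sum_{k\in F}2^{k(z-\theta)/p}\phi_k .
\end{equation}
The scalar coefficients are entire and bounded on $\St$, so $f\in\F(A_0,A_1)$. The triangle inequality and \eqref{eq:weights} give
\[
\abs{Df(j+it)}\,\omega_j^{1/p}\le\sum_{k\in F}\big(2^{k(j-\theta)}\omega_j\big)^{1/p}\abs{D\phi_k}\le(2\omega_\theta)^{1/p}\sum_{k\in F}\abs{D\phi_k}.
\]
As $f(\theta)=\sum_{k\in F}\phi_k$, taking $L^p$ norms yields
\begin{equation}\label{eq:key}
\Big\|\sum_{k\in F}\phi_k\Big\|_{[A_0,A_1]_\theta}\le2^{1/p}\Big\|\sum_{k\in F}\abs{D\phi_k}\Big\|_{L^p(\omega_\theta)}.
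\end{equation}

The series defining $G$ converges in $L^p(\omega_\theta)$ by dominated convergence. So \eqref{eq:key} shows that the sums $\sum_{\abs{k}\le N}\phi_k$ form a Cauchy sequence in $[A_0,A_1]_\theta$. They converge in that space, and hence in $L^1_{loc}(U)$. The limit is $\phi$, since they converge to $\phi$ pointwise. The norm bound follows from \eqref{eq:key} and \eqref{eq:G}.
\end{proof}

\section{Proofs of the main theorem and of its consequence}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:simple} gives the second inclusion in \eqref{eq:full} and the first inequality in \eqref{eq:norms}. Proposition \ref{prop:difficult} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SW}]
Now $\W^p=X_\theta$ and $\W^p_0=Y_\theta$, with equivalent norms. So Propositions \ref{prop:simple} and \ref{prop:difficult} give the first formula, and also the continuous inclusions
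\[
Y_\theta\subset[Y_0,Y_1]_\theta\subset[X_0,X_1]_\theta=X_\theta .
\]
It remains to see that each $\phi\in[Y_0,Y_1]_\theta$ lies in $Y_\theta$. The functions $\chi_k$ and $\nabla\chi_k$ are bounded, and $\omega_\theta\le2^{\abs{k}+1}\omega_j$ on $U_k$. Hence multiplication by $\chi_k$ is bounded from $X_j$ to $X_\theta$. It preserves $Lip_c$, so it maps $Y_0+Y_1$ into $Y_\theta$, and in particular $\chi_k\phi\in Y_\theta$. By Proposition \ref{prop:difficult} and the first formula, $\sum_k\chi_k\phi$ converges to $\phi$ in $X_\theta$. Therefore $\phi\in Y_\theta$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The value of the constant}
Theorem 1.16 of \cite{CE} does not specify $C_p$, but Remark 1.17 there records the value
\[
C_p=\min_{\beta>0}2e^\beta\max\Big\{1,\frac{e^\beta}{p\sqrt{2\beta e}}\Big\},
\]
which is smaller than $6$. Our sums give this value too, if one borrows the Gaussian from \eqref{eq:old}.

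Let $\phi\in Lip_c$. Only finitely many $\phi_k$ are non-zero, and we include them all in \eqref{eq:f}. Fix $z=j+it$ and put $c(s)=2^{s(z-\theta)/p}$. Where $k\le h<k+1$ we have
\[
Df(z)=\big(c(k)\chi_k+c(k+1)\chi_{k+1}\big)D\phi+\big(c(k+1)-c(k)\big)(0,\phi\nabla h),
\]
the last term being absent where $h=k$. On the same set, as in \eqref{eq:weights}, $\abs{c(s)}^p\omega_j\le2\omega_\theta$ for all $s\in[k,k+1]$. Writing $c(k+1)-c(k)=\int_k^{k+1}c'(s)\,ds$, we obtain
\[
\abs{Df(z)}\,\omega_j^{1/p}\le(2\omega_\theta)^{1/p}\Big(\abs{D\phi}+\frac{\abs{z-\theta}}{p}\abs{\phi\nabla\log\rw}\Big).
\]
On $\St$ the function $m(z)=e^{\beta(z-\theta)^2}$ satisfies $\abs{m(z)}\le e^\beta$ and $\abs{(z-\theta)m(z)}\le e^{2\beta}/\sqrt{2\beta e}$. Using $mf$ in place of $f$ therefore gives $\norm{\phi}_{[X_0,X_1]_\theta}\le C_p\norm{\phi}_{\W^p}$. By \eqref{eq:norms} both sides are continuous on $\W^p$, so the inequality extends to $\W^p_0$.

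\subsection{Dependence on the dimension}\label{subsec:dimension}
We finish by proving the last claim of Remark \ref{rem:convention}. Take $U=\R^d$, $\theta=1/2$ and
\[
\omega_0=1/\omega_1=e^{\lambda(x_1+\dots+x_d)},\qquad\lambda>0 .
\]
Then $\omega_\theta=1$, and $\nabla\log\rw$ has Euclidean length $2\lambda\sqrt d$.

We argue as in the usual proof of Hardy's inequality. If $u\in X_j$, then $u\omega_j^{1/p}\in W^{1,p}(\R^d)$. So $\abs{u}^p\omega_j$ lies in $W^{1,1}(\R^d)$, and its partial derivatives have integral zero. Hence
\[
\lambda\int\abs{u}^p\omega_j\,dx\le p\int\abs{u}^{p-1}\abs{\partial_iu}\,\omega_j\,dx,\qquad i=1,\dots,d.
\]
H\"older's inequality gives $\lambda\norm{u}_{L^p(\omega_j)}\le p\norm{\partial_iu}_{L^p(\omega_j)}$, and summing $p$-th powers gives $\lambda d^{1/p}\norm{u}_{L^p(\omega_j)}\le p\norm{u}_{X_j}$.

Suppose that the Euclidean version of \eqref{eq:norms} holds on $Lip_c$ with a constant $C$ independent of the weights. Fix a non-zero $\phi\in Lip_c$. By \eqref{fact:interp} and \eqref{fact:SW},
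\[
\lambda d^{1/p}\norm{\phi}_{L^p}\le p\norm{\phi}_{[X_0,X_1]_{1/2}}\le pC\big(\norm{D\phi}_{L^p}+2\lambda\sqrt d\,\norm{\phi}_{L^p}\big).
\]
Letting $\lambda\to\infty$ shows that $C\ge d^{1/p-1/2}/(2p)$.

\end{document}
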